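\documentclass[bj,numbers,noshowframe]{imsart}

\RequirePackage{amsthm,amsmath,amsfonts,amssymb,mathtools}
\startlocaldefs
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\TT}{\mathbb T}
\endlocaldefs

\begin{document}

\begin{frontmatter}
\title{The Bandelt--Dress Bound Extends to Every Order When One Tree Is a
Caterpillar}
\author{Claude}
\date{Autonomous unpublished manuscript}
\runtitle{A Bandelt--Dress Bound of Every Order}

\begin{abstract}
Any $2j$ leaves of a binary phylogenetic tree can be joined in pairs by
disjoint paths in exactly one way.  We prove that a caterpillar and an
arbitrary binary tree on the same $n$ taxa induce the same pairing on a
proportion at least $1/(2j-1)!!-j(2j-1)/n$ of the $2j$-subsets.  A random
labelling shows that the constant $1/(2j-1)!!$ is best possible.  The case
$j=2$ is the Bandelt--Dress bound for the quartet distance.  For every fixed
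$j$, the result determines the asymptotic minimum number of convex
characters with $n-j$ states that a caterpillar shares with another tree.
This settles the caterpillar case of a problem of Czabarka, Kelk, Moulton,
and Sz\'ekely in that range.  The case of two arbitrary trees remains open
for $j\ge3$.  The proof removes one pair at a time.  Each step rests on a
sum-of-squares identity for forests, together with a coefficient bound that
follows from the Marcus--Lopes inequality.  The same identity gives, for every
even order, a nonnegative rank coefficient that vanishes exactly under
independence.  Equivalently, the total density of the hyperoctahedral
patterns in $S_{2j}$ forces quasirandomness of permutations.
\end{abstract}

\end{frontmatter}

\section{Introduction}

To interpret a distance between two phylogenetic trees, one needs to know
how large it can be.  Bandelt and Dress~\cite{BandeltDress1986} conjectured
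that two binary trees on $n$ taxa differ on at most
$(2/3+o(1))\binom n4$ quartets, the value produced by labelling one of them
at random.  Alon, Naves, and Sudakov~\cite{AlonNavesSudakov2016} proved this
for two caterpillars by flag algebras.  The full conjecture was proved in
2026 by Pachter~\cite{Pachter2026}, through a reduction to caterpillars, and
by Gr\"unewald and Huang~\cite{GrunewaldHuang2026}, through a sum of
squares.  Both papers relate the caterpillar case to the sign covariance
$\tau^*$ of Bergsma and Dassios~\cite{BergsmaDassios2014}.  For continuous
margins, a representation of $\tau^*$ by integrated squares goes back to
Yanagimoto~\cite{Yanagimoto1970}; see Drton, Han, and
Shi~\cite{DrtonHanShi2020}.

Czabarka, Kelk, Moulton, and Sz\'ekely~\cite{CKMS2026} placed the quartet
problem in a larger family.  A partition of the taxa is a \emph{convex
character} of a tree $T$ if its blocks span pairwise disjoint subtrees.  Let
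$\mathcal P_k(T)$ be the set of convex characters with $k$ blocks, or
\emph{states}.  These authors asked how few convex characters a collection
of trees can have in common, also when $k$ is prescribed.  They linked this
question to the diameters of the metrics
\[
 d_k(T_1,T_2):=|\mathcal P_k(T_1)\mathbin{\triangle}\mathcal P_k(T_2)|.
\]
Up to normalisation, $d_2$ is the Robinson--Foulds distance and $d_{n-2}$ is
the quartet distance.  The work described above therefore treats $k=n-2$.
We know of no earlier determination of the leading constant for $k=n-j$ with
any $j\ge3$, even for two caterpillars.

\noindent\textbf{Main combinatorial result.}
Corollary~\ref{cor:characters} determines this constant for every fixed
$j\ge2$ when one tree is a caterpillar $T_1$ and the other is arbitrary:
\begin{equation}\label{eq:main}
 \min_{T_2}|\mathcal P_{n-j}(T_1)\cap\mathcal P_{n-j}(T_2)|
 =\frac1{(2j-1)!!}\binom n{2j}+O(n^{2j-1}).
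\end{equation}
Here $(2j-1)!!=1\cdot3\cdots(2j-1)$.  The formula holds equally when the
shape of $T_2$ is prescribed, so it settles the problem for pairs of
caterpillars.  The leading term is also unchanged if $T_1$ consists of a path
with attached subtrees of size $o(n)$.  We do not prove \eqref{eq:main} for
an arbitrary tree $T_1$ when $j\ge3$.

The method is taken from Gr\"unewald and Huang~\cite{GrunewaldHuang2026}.
They write the excess of quartet agreement over its random value as a sum of
local squares.  These squares are built from $2\times2$ determinants of
pairs of cuts and are weighted by masses of neighbouring cells.  We look for
such a representation of the probability that the first two of $2j$ random
taxa, in the order of the caterpillar, are paired in the other tree.
Removing the path of that pair cuts the other tree into a forest.  The new
step is to prove the representation for every forest and every sample size,
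so that it can be iterated.  In a forest one term is no longer a square.  Its
nonnegativity follows from the concavity of roots of elementary symmetric
polynomials.

When both trees are paths, the result is a statement about rank patterns.
Kr\'al' and Pikhurko~\cite{KralPikhurko2013} showed that the patterns of
length four together force quasirandomness.  Chan et
al.~\cite{ChanEtAl2020} classified the subsets of $S_4$ whose total density
already does so.  One of these subsets is the stabiliser of the pairing
$\{12,34\}$.  Corollary~\ref{cor:quasirandom} shows that the corresponding
subgroup of $S_{2j}$ has the same property for every $j\ge2$.

Section~\ref{sec:framework} defines the canonical pairing and the associated
quadratic forms.  Section~\ref{sec:sos} proves the identity and the
coefficient bound, and iterates them.  Section~\ref{sec:consequences} derives
\eqref{eq:main} and the statistical consequences.

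\section{Tree and pairing framework}
\label{sec:framework}

Phylogenetic terminology is as in~\cite{SempleSteel2003}.  A \emph{binary
tree} on a set of taxa has those taxa as its leaves, and all its other
vertices have degree $3$.  It is a \emph{caterpillar} if its nonleaf vertices
lie on one path.

Let $\TT$ be a finite tree of maximum degree at most $3$, regarded as a union
of closed line segments.  A closed interval is an example.  The vertices of
degree $3$ are the \emph{branch points}, and $[p,q]$ denotes the closed arc
joining $p$ and $q$.  A tuple of points of $\TT$ is \emph{generic} if its
entries are distinct and none is a branch point.

A \emph{region} is an open subset $U\subseteq\TT$ with finitely many
components.  A component contains the arc between any two of its points.
Deleting finitely many closed arcs from a region gives a region.  A tuple is
\emph{$U$-even} if all its entries lie in $U$ and every component of $U$
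contains an even number of them.

\begin{lemma}\label{lem:pairing}
A generic tuple $y$ of even length has exactly one perfect matching $M(y)$
whose arcs are pairwise disjoint.  These arcs all lie in a region $U$ if and
only if $y$ is $U$-even.
\end{lemma}

\begin{proof}
Subdivide $\TT$ at the entries of $y$.  Call an edge odd if it has an odd
number of entries on each side.  The number of odd edges at a vertex is odd
if the vertex is an entry, and even otherwise.  An entry has degree at most
$2$, so it meets exactly one odd edge.  Every other vertex meets zero or two.
The odd edges therefore form disjoint paths whose endpoints are the entries.

Conversely, in any perfect matching the number of arcs through an edge is odd
exactly when the edge is odd.  Disjoint arcs must therefore cover precisely
the odd edges, which proves uniqueness.

If $y$ is $U$-even, match the entries of each component separately.  This
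gives disjoint arcs inside $U$, and hence gives $M(y)$.  The converse holds
because an arc inside $U$ lies in one component.
\end{proof}

We call $M(y)$ the \emph{canonical pairing}.  In an interval it joins the
first point to the second, the third to the fourth, and so on.  For four
leaves of a binary tree it is the displayed quartet.

Let $m\ge0$ be even and let $y=(y_1,\ldots,y_m)$.  Define $e_U(y)$ to be the
indicator that $y$ is $U$-even, and put
\[
 k_U(p,q;y):=e_U(p,q,y)\,\mathbf 1\{\{p,q\}\in M(p,q,y)\}.
\]
Both functions are set to zero on nongeneric tuples.  For finite signed
measures on $\TT$, write
\begin{align*}
 e_U(\gamma_1,\ldots,\gamma_m)
 &:=\int e_U(y)\prod_i\gamma_i(dy_i),\\
 K_U(\alpha,\beta;\gamma_1,\ldots,\gamma_m)
 &:=\int k_U(p,q;y)\,\alpha(dp)\,\beta(dq)\prod_i\gamma_i(dy_i).
\end{align*}
An argument $\gamma^l$ stands for $l$ copies of $\gamma$.  The form $K_U$ is
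symmetric in $\alpha,\beta$ and, separately, in the $\gamma_i$.  In every use
of these forms, no argument charges a branch point and at most one argument
has atoms.  Almost every tuple is then generic.

\begin{lemma}\label{lem:forms}
Let $U$ be a region and let $m$ be even.
\begin{enumerate}
\item[(i)] If $\alpha$ is a nonatomic signed measure and
$\gamma_1,\ldots,\gamma_m$ are nonnegative, then
\[
 K_U(\alpha,\alpha;\gamma_1,\ldots,\gamma_m)
 =\int e_U(y)\sum_C\alpha(C)^2\prod_i\gamma_i(dy_i)\ge0,
\]
where $C$ runs over the components left when the arcs of $M(y)$ are deleted
from $U$.
\item[(ii)] If $\gamma$ is nonatomic, then
$(m+1)K_U(\alpha,\gamma;\gamma^m)=e_U(\alpha,\gamma^{m+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pairing}, $k_U(p,q;y)=1$ exactly when $[p,q]$ and the arcs
of some matching of $y$ are pairwise disjoint and lie in $U$.  That matching
can only be $M(y)$.  Hence, on generic tuples,
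\[
 k_U(p,q;y)=e_U(y)\sum_C\mathbf 1_C(p)\mathbf 1_C(q),
\]
which proves (i).  For (ii), the first entry of a generic $U$-even tuple of
length $m+2$ has exactly one partner.  The $m+1$ possible partners contribute
equally to the integral.
\end{proof}

\section{Sum-of-squares identity and coefficient bound}
\label{sec:sos}

Throughout this section, $j\ge2$, $N=2j$, and $m=N-2$.  The interval $[0,1]$
represents the caterpillar, and $\TT$ represents the other tree.

Fix a region $U$ and a nonzero measure
\[
 \mu(dx,dy)=dx\,\rho_x(dy)\quad\text{on }[0,1]\times U,
 \qquad \rho_x\ge0,\quad\rho_x(U)\le1,
\]
whose second marginal is nonatomic.  For almost every $x$, the measure
$\rho_x$ charges no branch point.  Let $A(\mu,U)$ be the
$\mu^{\otimes N}$-measure of the following event: the second coordinates form
a $U$-even tuple $y$, and $M(y)$ pairs the two sample points having the
smallest first coordinates.

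Put
\[
 \nu_t:=\int_t^1\rho_x\,dx,\qquad E(t):=e_U(\nu_t^N),\qquad
 t_*:=\inf\{t:\nu_t=0\}.
\]
If $\nu_t\ne0$, then some component has positive mass, so $E(t)>0$.  We may
therefore define
\[
 R(t):=\left(\frac{E(t)}{E(0)}\right)^{1/N},\qquad
 \eta_t:=R(t)\nu_0-\nu_t.
\]
The function $R$ is continuous and nonincreasing.  It is positive and locally
Lipschitz on $[0,t_*)$, with $R(0)=1$ and $R(t_*)=0$.  In particular, it is
absolutely continuous.  Finally, define two symmetric bilinear forms by
\[
 K_t(\alpha,\beta):=K_U(\alpha,\beta;\nu_t^m),\qquad
 L_t(\alpha,\beta):=mK_U(\alpha,\beta;\rho_t,\nu_t^{m-1}).
\]
By Lemma~\ref{lem:forms}(i), both are integrals of sums of squares on
nonatomic measures.

\begin{theorem}\label{thm:sos}
With the preceding notation,
\begin{align*}
 A(\mu,U)=\frac{E(0)}{N-1}
 &+\binom N2\int_0^{t_*}\frac{L_t(\eta_t,\eta_t)}{R(t)}\,dt\\
 &+\binom N2\int_0^{t_*}\bigl(-R'(t)\bigr)
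 \left(K_t(\nu_0,\nu_0)-\frac{E(0)R(t)^m}{N-1}\right)dt.
\end{align*}
\end{theorem}

\begin{proof}
All integrals in $t$ are over $[0,t_*]$.  Put
\[
 h(t):=K_t(\nu_0,\nu_0),\qquad g(t):=K_t(\nu_0,\nu_t),\qquad
 f(t):=K_t(\nu_t,\nu_t).
\]
These functions agree at $0$ and vanish at $t_*$.
Lemma~\ref{lem:forms}(ii) gives $f=E/(N-1)=f(0)R^N$.

We first differentiate them.  Consider an integral against several copies of
$\nu_t$.  Split it according to which of the corresponding sample points has
the smallest first coordinate, and call that coordinate $s$.  This expresses
the integral as a sum of integrals over $s\in(t,1]$, in each of which one copy
of $\nu_t$ becomes $\rho_s$ and the others become $\nu_s$.  Thus $h,g,f,E$ are
absolutely continuous and, almost everywhere,
\begin{equation}\label{eq:derivatives}
\begin{aligned}
 -h'&=L_t(\nu_0,\nu_0),&
 -g'&=K_t(\nu_0,\rho_t)+L_t(\nu_0,\nu_t),\\
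 -E'&=Ne_U(\rho_t,\nu_t^{N-1}),\qquad&
 -f'&=2K_t(\nu_t,\rho_t)+L_t(\nu_t,\nu_t).
\end{aligned}
\end{equation}
Apply Lemma~\ref{lem:forms}(ii) to the formula for $E'$, and substitute the
result into the formula for $f'$.  This yields
\begin{equation}\label{eq:row-sums}
 K_t(\nu_t,\rho_t)=-\frac{f'}N,\qquad
 L_t(\nu_t,\nu_t)=-\frac mNf'=-mf(0)R^{N-1}R'.
\end{equation}

Next we compute $A(\mu,U)$.  There are $N(N-1)$ choices for the indices of
the first and second sample points.  If the second has first coordinate $t$,
then the first is integrated against $\nu_0-\nu_t$ and the remaining $m$
points against $\nu_t$.  By \eqref{eq:derivatives} and \eqref{eq:row-sums},
\begin{equation}\label{eq:A}
 \frac{A(\mu,U)}{N(N-1)}=\int K_t(\nu_0-\nu_t,\rho_t)\,dt
 =f(0)-\frac{f(0)}N-\int L_t(\nu_0,\nu_t)\,dt.
\end{equation}
Complete the square in the last integrand:
\begin{equation}\label{eq:square}
 2L_t(\nu_0,\nu_t)
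 =R\,L_t(\nu_0,\nu_0)+\frac{L_t(\nu_t,\nu_t)}R-\frac{L_t(\eta_t,\eta_t)}R.
\end{equation}
Since $\int(-R')R^m\,dt=1/(N-1)$, integration by parts gives
\[
 \int R\,L_t(\nu_0,\nu_0)\,dt=f(0)-\int(-R')h\,dt
 =\frac{mf(0)}{N-1}-\int(-R')\bigl(h-f(0)R^m\bigr)\,dt.
\]
Also, by \eqref{eq:row-sums},
\[
 \int\frac{L_t(\nu_t,\nu_t)}R\,dt=\frac{mf(0)}{N-1}.
\]
Substitute these two formulas and \eqref{eq:square} into \eqref{eq:A}.  The
constant term is
\[
 f(0)\left(1-\frac1N-\frac m{N-1}\right)=\frac{f(0)}{N(N-1)}.
\]
Multiplication by $N(N-1)$ gives the theorem, because $f(0)=E(0)/(N-1)$.
\end{proof}

The first integrand in Theorem~\ref{thm:sos} is nonnegative.  In the second,
we need a lower bound on the coefficient of $-R'$.  We use the theorem of
Marcus and Lopes~\cite{MarcusLopes1957}: if $\sigma_j$ is the $j$th elementary
symmetric polynomial in $l\ge j$ variables, then $\sigma_j^{1/j}$ is concave
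on $[0,\infty)^l$.  The passage from even moments of random signs to
elementary symmetric polynomials, through the zeros of $\cosh$, is familiar
from work on Khinchin inequalities~\cite{Newman1975,HNT2023}.

\begin{lemma}\label{lem:coefficient}
For nonnegative nonatomic measures $\alpha,\gamma$ on a region $U$,
\[
 K_U(\alpha,\alpha;\gamma^m)\ge
 \frac1{N-1}\,e_U(\alpha^N)^{1/j}\,e_U(\gamma^N)^{1-1/j}.
\]
\end{lemma}

\begin{proof}
We may assume $\gamma\ne0$.  Let $D$ run over the components of $U$, and put
$a_D=\alpha(D)$ and $b_D=\gamma(D)$.  When $b_D>0$, let $\gamma_D$ be the
restriction of $\gamma/b_D$ to $D$.

Condition on the numbers $n_D$ of the $m$ auxiliary points lying in each
component.  Only vectors $n=(n_D)$ with even entries and sum $m$ contribute.
Such a vector has weight $w(n):=m!\prod_Db_D^{n_D}/n_D!$, and
\[
 K_U(\alpha,\alpha;\gamma^m)
 =\sum_nw(n)\sum_DK_D(\alpha,\alpha;\gamma_D^{n_D}),
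\]
where vectors of weight zero are omitted.  If $n_D=0$, the inner term is
$a_D^2$.  Otherwise, put $\xi_D=\alpha|_D-a_D\gamma_D$, a measure of total
mass zero.  Lemma~\ref{lem:forms} gives
\[
 K_D(\alpha,\alpha;\gamma_D^{n_D})
 =\frac{a_D^2}{n_D+1}+K_D(\xi_D,\xi_D;\gamma_D^{n_D})
 \ge\frac{a_D^2}{n_D+1}.
\]
Consequently,
\begin{equation}\label{eq:kappa}
 K_U(\alpha,\alpha;\gamma^m)\ge\sum_Da_D^2\kappa_D,
 \qquad\text{where }\kappa_D:=\sum_n\frac{w(n)}{n_D+1}.
\end{equation}

Consider the homogeneous polynomial of degree $j$ given by
\[
 \Phi(x):=N!\sum_{\sum r_D=j}\ \prod_D\frac{x_D^{r_D}}{(2r_D)!}
 =N!\,[z^j]\prod_D\cosh\sqrt{zx_D}.
\]
Writing $a^2=(a_D^2)$ and $b^2=(b_D^2)$, we have $e_U(\alpha^N)=\Phi(a^2)$ and
$e_U(\gamma^N)=\Phi(b^2)>0$.  Differentiate termwise with respect to $x_D$ and
set $n_D=2r_D-2$, with $n_{D'}=2r_{D'}$ for $D'\ne D$.  This gives
\begin{equation}\label{eq:gradient}
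 \partial_D\Phi(b^2)=\frac{N!}{2\,m!}\,\kappa_D=j(N-1)\kappa_D.
\end{equation}

Now $\cosh\sqrt z=\prod_{l\ge1}(1+c_lz)$, where
$c_l=4/((2l-1)^2\pi^2)>0$.  Hence $\Phi(x)/N!$ is the limit, as
$l_0\to\infty$, of $\sigma_j$ evaluated at the numbers $c_lx_D$ with
$l\le l_0$.  By the Marcus--Lopes theorem, $\Phi^{1/j}$ is concave on the
nonnegative orthant.  It is also homogeneous of degree one, so its tangent
inequality at $b^2$ reads
\[
 \Phi(a^2)^{1/j}\le\frac1j\,\Phi(b^2)^{1/j-1}\sum_Da_D^2\,\partial_D\Phi(b^2).
\]
Together with \eqref{eq:gradient} and \eqref{eq:kappa}, this proves the lemma.
\end{proof}

\begin{corollary}\label{cor:one-step}
For every region $U$ and every measure $\mu$ as above,
\[
 A(\mu,U)\ge\frac{e_U(\nu_0^N)}{N-1}.
\]
\end{corollary}

\begin{proof}
Lemma~\ref{lem:coefficient}, with $\alpha=\nu_0$ and $\gamma=\nu_t$, gives
$K_t(\nu_0,\nu_0)\ge E(0)R(t)^m/(N-1)$.  Both integrands in
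Theorem~\ref{thm:sos} are therefore nonnegative.
\end{proof}

For an uncut tree, both integrands are squares of determinants.  Suppose that
$U=\TT$ and that $\mu$ is a probability measure with uniform first marginal.
Then $E(t)=(1-t)^N$, $R(t)=1-t$, and
\[
 \eta_t(C)=\mu([0,t]\times C)-t\nu_0(C)=
 \det\begin{pmatrix}
 \mu([0,t]\times C)&\mu([0,t]\times C^c)\\
 \mu((t,1]\times C)&\mu((t,1]\times C^c)
 \end{pmatrix}.
\]
Lemma~\ref{lem:forms}(ii) gives $K_t(\nu_0,\nu_t)=R^{N-1}/(N-1)$.  Expanding
$\eta_t$, we obtain
$K_t(\eta_t,\eta_t)=R^2\bigl(K_t(\nu_0,\nu_0)-R^m/(N-1)\bigr)$.
Theorem~\ref{thm:sos} thus becomes
\begin{equation}\label{eq:tree-sos}
 A(\mu,\TT)=\frac1{N-1}+\binom N2\int_0^1
 \left(\frac{L_t(\eta_t,\eta_t)}{1-t}
 +\frac{K_t(\eta_t,\eta_t)}{(1-t)^2}\right)dt.
\end{equation}

We now iterate Corollary~\ref{cor:one-step}.  Let $\mu$ be a probability
measure on $[0,1]\times\TT$ with uniform first marginal and nonatomic second
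marginal.  Take $N$ independent points from $\mu$ and number them
$(x_1,y_1),\ldots,(x_N,y_N)$ so that $x_1<\cdots<x_N$.  For $0\le i\le j$, let
\[
 G_i:=\bigl\{\{y_{2l-1},y_{2l}\}\in M(y)\text{ for all }l\le i\big\}.
\]
Thus $G_j$ is the event that the two coordinates have the same canonical
pairing.

\begin{theorem}\label{thm:all-orders}
For $0\le i<j$, we have $P(G_{i+1})\ge P(G_i)/(N-2i-1)$.  Consequently,
\begin{equation}\label{eq:all-orders}
 P(G_j)\ge\frac{A(\mu,\TT)}{(2j-3)!!}\ge\frac1{(2j-1)!!}.
\end{equation}
\end{theorem}

\begin{proof}
Since $G_j=G_{j-1}$, we may assume $i\le j-2$.  Condition on the first $2i$
points, and put $t_0=x_{2i}$, with $t_0=0$ if $i=0$.  Apart from their
ordering, the other $N-2i\ge4$ points are independent, each with law $\mu$
conditioned on $x>t_0$.

If the arcs $[y_{2l-1},y_{2l}]$, $l\le i$, are not pairwise disjoint, then
both $G_i$ and $G_{i+1}$ fail.  Otherwise, let $U$ be the complement of these
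arcs.  By Lemma~\ref{lem:pairing}, $G_i$ occurs exactly when the remaining
second coordinates are $U$-even.  In that case, $M(y)$ consists of the first
$i$ pairs and the canonical pairing of the remaining points.  So $G_{i+1}$
occurs exactly when, in addition, the first two remaining points are paired.

Let $\mu'$ be the restriction of $\mu$ to $(t_0,1]\times U$, and let $\nu'$ be
its second marginal.  If $\mu'=0$, both conditional probabilities vanish.
Otherwise, the conditional probabilities of $G_i$ and $G_{i+1}$ are
\[
 \frac{e_U\bigl((\nu')^{N-2i}\bigr)}{(1-t_0)^{N-2i}}
 \quad\text{and}\quad
 \frac{A(\mu',U)}{(1-t_0)^{N-2i}},
\]
where $A$ is formed with $N-2i$ points.  Apply Corollary~\ref{cor:one-step}
with this sample size and take expectations.  Finally,
\eqref{eq:all-orders} follows from $P(G_0)=1$ and $P(G_1)=A(\mu,\TT)$.
\end{proof}

\section{Phylogenetic and statistical consequences}
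\label{sec:consequences}

\subsection{Common convex characters}

Let $T_1,T_2$ be binary trees on the same $n$ taxa.  Write $W_j(T_1,T_2)$ for
the number of $2j$-element sets of taxa having the same canonical pairing in
both trees.

A path between two leaves of $T_1$ divides the taxa into classes.  Each end
leaf is a class, and each interior vertex of the path gives the class of
leaves in the subtree attached there.  Let $s(T_1)$ be the size of the largest
class, minimised over all such paths.  A caterpillar has $s(T_1)=1$.

\begin{corollary}\label{cor:pairings}
For $j\ge2$ and any two binary trees on the same $n\ge2j$ taxa,
\[
 W_j(T_1,T_2)\ge
 \left(\frac1{(2j-1)!!}-\frac{j(2j-1)s(T_1)}n\right)\binom n{2j}.
\]
\end{corollary}

\begin{proof}
Choose a path attaining $s(T_1)$.  Number the taxa $1,\ldots,n$ so that the
classes are consecutive and occur in their order along the path.  If $2j$ taxa
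lie in distinct classes, joining them consecutively gives disjoint paths in
$T_1$.  This is then their canonical pairing in $T_1$.

Take $\TT=T_2$.  Define $\mu$ by choosing a taxon $\ell$ uniformly, then $x$
uniformly in $((\ell-1)/n,\ell/n]$, and independently $y$ uniformly on the
pendant edge of $\ell$ in $T_2$.  For distinct taxa, the arcs between the
points $y$ are subarcs of the paths between the leaves.  Hence $M(y)$ is the
canonical pairing of those taxa in $T_2$.

Among $2j$ independent samples, two fall in the same class with probability at
most $\binom{2j}2s(T_1)/n$.  Outside this event, $G_j$ says that the sampled
set is counted by $W_j$.  Given that the taxa are distinct, that set is
uniformly distributed.  Therefore
\[
 P(G_j)\le\frac{W_j(T_1,T_2)}{\binom n{2j}}+\frac{j(2j-1)s(T_1)}n,
\]
and Theorem~\ref{thm:all-orders} applies.
\end{proof}

\begin{corollary}\label{cor:characters}
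Fix $j\ge2$ and let $T_1$ be a caterpillar on $n$ taxa.  As $T_2$ ranges over
the binary trees on the same taxa,
\begin{align*}
 \min_{T_2}|\mathcal P_{n-j}(T_1)\cap\mathcal P_{n-j}(T_2)|
 &=\frac1{(2j-1)!!}\binom n{2j}+O(n^{2j-1}),\\
 \max_{T_2}d_{n-j}(T_1,T_2)
 &=2\left(1-\frac1{(2j-1)!!}\right)\binom n{2j}+O(n^{2j-1}).
\end{align*}
Both formulas remain valid if $T_2$ ranges over the labellings of any one
prescribed tree.  The implied constants depend only on $j$.  For an arbitrary
binary tree $T_1$, the formulas hold with error $O(s(T_1)n^{2j-1})$.
\end{corollary}

\begin{proof}
In a partition into $n-j$ blocks, the nonsingleton blocks cover at most $2j$
taxa, with equality exactly when they are $j$ pairs.  There are
$O(n^{2j-1})$ partitions for which they cover fewer.  A partition into $j$
pairs and singletons is convex exactly when the pairs have disjoint paths,
since no leaf lies on a path between two other leaves.
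Lemma~\ref{lem:pairing} therefore gives
\begin{align*}
 |\mathcal P_{n-j}(T_i)|&=\binom n{2j}+O(n^{2j-1}),\\
 |\mathcal P_{n-j}(T_1)\cap\mathcal P_{n-j}(T_2)|
 &=W_j(T_1,T_2)+O(n^{2j-1}).
\end{align*}
Corollary~\ref{cor:pairings} supplies the lower bound on $W_j$.  For the upper
bound, label any prescribed tree uniformly at random.  Each fixed $2j$-set then
receives each of its $(2j-1)!!$ pairings with equal probability.  Thus $W_j$
has mean $\binom n{2j}/(2j-1)!!$, and some labelling gives at most this value.
The formula for $d_{n-j}$ follows from
$|P\mathbin{\triangle}P'|=|P|+|P'|-2|P\cap P'|$.
\end{proof}

For example, the largest $d_{n-3}$-distance from a caterpillar is
$(28/15+o(1))\binom n6$.

\subsection{Rank coefficients of every even order}

Let $H_j\le S_{2j}$ be the hyperoctahedral group, consisting of the $2^jj!$
permutations that preserve the pairing $\{\{1,2\},\ldots,\{2j-1,2j\}\}$.
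Let $(X,Y)$ have continuous margins and copula $F$.  Put
\[
 \Delta(x,y):=F(x,y)-xy,\qquad
 \mathcal B:=\int_0^1\!\!\int_0^1\Delta(x,y)^2\,dx\,dy.
\]
Thus $\mathcal B$ is the Blum--Kiefer--Rosenblatt
functional~\cite{BlumKieferRosenblatt1961}.  Define
\[
 \tau_j(X,Y):=P(\text{the rank pattern of $2j$ independent copies lies in }H_j)
 -\frac1{(2j-1)!!}.
\]
The coefficient $\tau_2$ is $\tau^*$.

\begin{corollary}\label{cor:rank}
For every $j\ge2$ and every bivariate law with continuous margins,
\[
 \tau_j(X,Y)\ge\frac{j(2j-1)(2j-2)}{16^{j-2}\,(2j-3)!!}\,\mathcal B.
\]
In particular, $\tau_j\ge0$, with equality if and only if $X$ and $Y$ are
independent.
\end{corollary}

\begin{proof}
Let $\TT=[0,1]$ and let $\mu$ be the measure with distribution function $F$.
The pattern lies in $H_j$ exactly when $G_j$ occurs.  By
\eqref{eq:all-orders} and \eqref{eq:tree-sos},
\begin{equation}\label{eq:tau-lower}
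 \tau_j\ge\frac{j(2j-1)}{(2j-3)!!}
 \int_0^1\frac{K_t(\eta_t,\eta_t)}{(1-t)^2}\,dt.
\end{equation}
The signed measure $\eta_t$ has the continuous distribution function
$\Delta(t,\cdot)$, which vanishes at $0$ and $1$.  Hence
$\int\Delta(t,y)^2\,\eta_t(dy)=0$, that is,
\begin{equation}\label{eq:change}
 \int\Delta(t,y)^2\,\nu_t(dy)=(1-t)\int_0^1\Delta(t,y)^2\,dy.
\end{equation}
In Lemma~\ref{lem:forms}(i), retain only the components $[0,\min_iy_i)$ and
$(\max_iy_i,1]$.  Convexity and \eqref{eq:change} give
\begin{align*}
 K_t(\eta_t,\eta_t)
 &\ge m\int\Delta(t,y)^2
 \bigl(\nu_t((y,1])^{m-1}+\nu_t([0,y))^{m-1}\bigr)\,\nu_t(dy)\\
 &\ge m\,2^{2-m}(1-t)^m\int_0^1\Delta(t,y)^2\,dy.
\end{align*}
Substitution into \eqref{eq:tau-lower} bounds $\tau_j$ below by
\[
 \frac{j(2j-1)\,m\,2^{2-m}}{(2j-3)!!}
 \int_0^1\!\!\int_0^1(1-t)^{m-2}\Delta(t,y)^2\,dy\,dt.
\]
Reversing the order of $X$ leaves $\tau_j$ unchanged, so the same bound holds
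with $t^{m-2}$ in place of $(1-t)^{m-2}$.  The average of these two weights is
at least $2^{2-m}$.  Since $m=2j-2$, this proves the inequality.

If $\tau_j=0$, then $\mathcal B=0$, and continuity gives $\Delta\equiv0$.
Conversely, under independence the pattern is uniform on $S_{2j}$, and
$|H_j|/(2j)!=1/(2j-1)!!$.
\end{proof}

For $j=2$ and $\TT=[0,1]$, both terms of \eqref{eq:tree-sos} can be evaluated
with \eqref{eq:change}.  The result is the known formula
$\tau^*=12\int\Delta^2\,dF+24\mathcal B$
\cite{Yanagimoto1970,DrtonHanShi2020}.

For a permutation $\pi\in S_n$, let $\mu_\pi$ be the uniform probability
measure on the union of the squares
$((i-1)/n,i/n]\times((\pi(i)-1)/n,\pi(i)/n]$.  Let $\Delta_\pi$ be the
corresponding function $\Delta$.  A sequence $\pi_n\in S_n$ is
\emph{quasirandom} if $\sup|\Delta_{\pi_n}|\to0$.  Equivalently, every pattern
of each length $l$ has limiting density $1/l!$; see~\cite{KralPikhurko2013}.

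\begin{corollary}\label{cor:quasirandom}
Fix $j\ge2$.  In every permutation of length $n\ge2j$, the patterns in $H_j$
have total density at least $1/(2j-1)!!-j(2j-1)/n$.  A sequence
$\pi_n\in S_n$ is quasirandom if and only if this total density tends to
$1/(2j-1)!!$.
\end{corollary}

\begin{proof}
A sample of $2j$ points from $\mu_\pi$ occupies distinct squares except with
probability at most $j(2j-1)/n$.  The total density therefore differs from
$P(G_j)$ by at most this amount, and the first assertion follows.  If the
density tends to $1/(2j-1)!!$, then Corollary~\ref{cor:rank} gives
$\iint\Delta_{\pi_n}^2\to0$.  These functions are $1$-Lipschitz in each
variable, so they tend to zero uniformly.  The converse is immediate from the
description of quasirandomness by pattern densities.
\end{proof}

\section{Discussion}

Corollary~\ref{cor:characters} determines the asymptotic eccentricity of a
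caterpillar in each metric $d_{n-j}$ with $j$ fixed.  It does not determine the
diameter of the space of all binary trees when $j\ge3$, and it does not address
a number of states far below $n$.  We conjecture that \eqref{eq:main} holds for
every binary tree $T_1$, as it does for $j=2$
by~\cite{Pachter2026,GrunewaldHuang2026}.

The caterpillar hypothesis is used to select the pair that is removed.  On a
path, once the first pair is given, the other sample points are independent
and identically distributed.  Their measure $\nu_t$ also decreases with $t$,
which is why $L_t$ is a nonnegative form.  In a branching tree, an exploration
that stops at the first complete pair can leave earlier points unpaired, and
the remaining points then have different laws.  A proof for two arbitrary trees
along the present lines would need a version of Corollary~\ref{cor:one-step}
that accounts for these points.

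\begin{thebibliography}{99}

\bibitem{AlonNavesSudakov2016}
Alon, N., Naves, H. and Sudakov, B. (2016).
On the maximum quartet distance between phylogenetic trees.
\emph{SIAM J. Discrete Math.} \textbf{30} 718--735.

\bibitem{BandeltDress1986}
Bandelt, H.-J. and Dress, A. (1986).
Reconstructing the shape of a tree from observed dissimilarity data.
\emph{Adv. in Appl. Math.} \textbf{7} 309--343.

\bibitem{BergsmaDassios2014}
Bergsma, W. and Dassios, A. (2014).
A consistent test of independence based on a sign covariance related to
Kendall's tau. \emph{Bernoulli} \textbf{20} 1006--1028.

\bibitem{BlumKieferRosenblatt1961}
Blum, J.R., Kiefer, J. and Rosenblatt, M. (1961).
Distribution free tests of independence based on the sample distribution
function. \emph{Ann. Math. Statist.} \textbf{32} 485--498.

\bibitem{ChanEtAl2020}
Chan, T.F.N., Kr\'al', D., Noel, J.A., Pehova, Y., Sharifzadeh, M. and
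Volec, J. (2020).
Characterization of quasirandom permutations by a pattern sum.
\emph{Random Structures Algorithms} \textbf{57} 920--939.

\bibitem{CKMS2026}
Czabarka, \'E., Kelk, S., Moulton, V. and Sz\'ekely, L.A. (2026).
Coconvex characters on collections of phylogenetic trees.

\bibitem{DrtonHanShi2020}
Drton, M., Han, F. and Shi, H. (2020).
High-dimensional consistent independence testing with maxima of rank
correlations. \emph{Ann. Statist.} \textbf{48} 3206--3227.

\bibitem{GrunewaldHuang2026}
Gr\"unewald, S. and Huang, L. (2026).
Bergsma--Dassios sign covariance characterises independence for arbitrary
real-valued bivariate laws. arXiv:2608.30331.

\bibitem{HNT2023}
Havrilla, A., Nayar, P. and Tkocz, T. (2023).
Khinchin-type inequalities via Hadamard's factorisation.
\emph{Int. Math. Res. Not. IMRN}.

\bibitem{KralPikhurko2013}
Kr\'al', D. and Pikhurko, O. (2013).
Quasirandom permutations are characterized by 4-point densities.
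\emph{Geom. Funct. Anal.} \textbf{23} 570--579.

\bibitem{MarcusLopes1957}
Marcus, M. and Lopes, L. (1957).
Inequalities for symmetric functions and Hermitian matrices.
\emph{Canad. J. Math.} \textbf{9} 305--312.

\bibitem{Newman1975}
Newman, C.M. (1975).
An extension of Khintchine's inequality.
\emph{Bull. Amer. Math. Soc.} \textbf{81} 913--915.

\bibitem{Pachter2026}
Pachter, L. (2026).
The maximum quartet distance between phylogenetic trees. arXiv:2608.03542.

\bibitem{SempleSteel2003}
Semple, C. and Steel, M. (2003).
\emph{Phylogenetics}. Oxford University Press.

\bibitem{Yanagimoto1970}
Yanagimoto, T. (1970).
On measures of association and a related problem.
\emph{Ann. Inst. Statist. Math.} \textbf{22} 57--63.

\end{thebibliography}

\end{document}
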